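# De Zeeuw's incidence conjecture fails for 31 points and holds asymptotically along curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a set of $n$ points in the real plane, at most $n/2$ of them collinear. By Langer's inequality, $P$ has at least $n^2/3$ incidences with the lines it spans. De Zeeuw conjectured the stronger bound $3n^2/8$. We show that the conjecture as stated is false for $n=31$. We then prove it up to an error $O(n^{2-c})$ whenever half of $P$ lies on an algebraic curve of degree at most $n^c$, the other half being arbitrary. Under the same hypothesis we obtain the optimal constants for the number of spanned lines and for the number of regions of the dual arrangement. The asymptotic form of the conjecture for arbitrary sets remains open.

## 1. Introduction

Let $P\subset\mathbb P^2(\mathbb R)$ be a set of $n$ points, not all collinear. A line $\ell$ is *spanned* by $P$ if $m_\ell=|\ell\cap P|\ge2$. Summing over the spanned lines, put
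$$L(P)=\sum_\ell 1,\qquad I(P)=\sum_\ell m_\ell,\qquad F(P)=\sum_\ell(m_\ell-1).$$
The line arrangement dual to $P$ cuts the projective plane into $F(P)+1$ regions.

From his orbifold Bogomolov–Miyaoka–Yau inequality, Langer [La, Proposition 11.3.1] deduced that
$$I(P)\ge \frac{n(n+3)}3 \tag{1}$$
if at most $2n/3$ of the points are collinear. This implies Han's theorem [Ha] that some point lies on $n/3+1$ spanned lines. It also gives the bound $L(P)\geq n^2/9$ in Beck's theorem, see [dZ]. For an elementary approach and higher dimensional versions, see [KL].

Over $\mathbb C$, the inequality (1) is an equality for the Fermat configurations, which lie on three lines. Over $\mathbb R$, the best known infinite family is due to Böröczky. It consists of $n/2$ points on a conic and $n/2$ points on a line, and it has
$$I(P)=\tfrac38n^2+O(n),\qquad L(P)=\tfrac18n^2+O(n),\qquad F(P)=\tfrac14n^2+O(n).$$
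This led de Zeeuw [dZ, Conjecture 1.5] to conjecture that
$$I(P)\ge\tfrac38n^2 \tag{2}$$
for every real set with at most $n/2$ collinear points. In this exact form the conjecture fails.

**Theorem 1.1.** *There is a set $P$ of $31$ points in the real plane, at most $6$ of them collinear, with $I(P)=360<\frac38\cdot31^2$.*

The example is sporadic, so it leaves open whether $3/8$ is the right constant. Our main result confirms this constant for a large class of sets.

**Theorem 1.2.** *There is an absolute constant $c>0$ with the following property. Let $P\subset\mathbb P^2(\mathbb R)$ be a set of $n$ points, at most $n/2$ of them collinear. Assume that at least $n/2$ points of $P$ lie on an algebraic curve, possibly reducible, of degree at most $n^c$. Then*
$$I(P)\ge\tfrac38n^2-O(n^{2-c}),\qquad L(P)\ge\tfrac18n^2-O(n^{2-c}),\qquad F(P)\ge\tfrac14n^2-O(n^{2-c}).$$

Böröczky's sets show that all three constants are optimal. The Fermat configurations show that all three inequalities fail over $\mathbb C$.

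Collinear triples on curves were studied by Elekes and Szabó [ES] and by Raz, Sharir and de Zeeuw [RSZ]. The recent preprint [CT] treats arbitrary sets with boundedly many points on a line. We assume no such bound, and the main case for us is a curve made of many lines. There $P$ can have quadratically many lines with five or more points, and the issue is the value of the constant. We reduce this case to concurrent lines, for which theorems of Yoshinaga [Yo] and Abe [Ab] on logarithmic derivations quickly give the following.

**Proposition 1.3.** *Let $P\subset\mathbb P^2(\mathbb R)$ be a set of $n$ points, at most $n/2$ of them collinear, lying on $k$ concurrent lines. Then*
$$I(P)\ge\tfrac38\bigl((n+1)^2-k^2\bigr).$$
*In particular, (2) holds if $k^2\le 2n+1$, and it holds up to $o(n^2)$ if $k=o(n)$.*

These results have the following consequence for Dirac's problem.

**Corollary 1.4.** *Let $P$ be a set of $n$ real points, not all collinear. Assume that half of $P$ lies on a curve of degree at most $n^c$, or that $P$ lies on $o(n)$ concurrent lines. Then some point of $P$ lies on at least $(\frac38-o(1))n$ spanned lines.*

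We do not prove the asymptotic form of (2) for all sets, see Question 5.6.

Section 2 treats concurrent lines and contains the proofs of Proposition 1.3 and Corollary 1.4. Section 3 lists the known results on collinear triples that we use. Theorems 1.1 and 1.2 are proved in Sections 4 and 5.

All finite point sets are real, and all curves are reduced complex projective curves. Implied constants are absolute, and $x_+=\max(x,0)$.

## 2. Melchior's inequality and Abe's inequality

Melchior's inequality [Me] states that $\sum_\ell(3-m_\ell)\ge3$ for a non-collinear real set. Since $I=F+L$, it gives
$$L(P)\ge\frac{F(P)+3}2,\qquad I(P)\ge\frac32\bigl(F(P)+1\bigr).\tag{3}$$
It is therefore enough to bound $F$ from below. The bound we aim for is expressed by the function
$$f(s,m)=\frac{s^2}4-\Bigl(m-\frac s2\Bigr)_+^2 .$$
It equals $s^2/4$ for $m\le s/2$ and $m(s-m)$ for $m\geq s/2$. Note that
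$$\frac{\partial f}{\partial s}=\max\Bigl(\frac s2,m\Bigr).\tag{4}$$

Consider $s$ lines in $\mathbb C^2$ forming $k$ parallel classes. Let the $i$-th class consist of $m_i$ translates of the line $\alpha_i=0$, where $\alpha_i$ is a linear form. Let $b_2$ be the sum of $\operatorname{mult}(p)-1$ over the intersection points $p\in\mathbb C^2$. The derivations $\theta$ of $\mathbb C[x,y]$ such that $\alpha_i^{m_i}$ divides $\theta(\alpha_i)$ for all $i$ form a free graded module. It has a basis of degrees $d_1\le d_2$ with $d_1+d_2=s$.

**Theorem 2.1.** *With this notation, let $m=\max_i m_i$.*

(a) (Yoshinaga [Yo, Theorem 3.2]) *One has $b_2\ge d_1d_2$.*

(b) (see [WY]) *If $m\ge s/2$, then $(d_1,d_2)=(s-m,m)$.*

(c) (Abe [Ab, Theorem 0.1]) *If $m<s/2$, then $d_2-d_1\le k-2$.*

Abe combined these facts to bound the number of chambers of an affine arrangement. We need the dual form of that bound. For a point $v\notin X$, let $F_v(X)$ be the sum of $|\ell\cap X|-1$ over the lines spanned by $X$ that do not pass through $v$.

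**Lemma 2.2.** *Let $X$ be a set of $s$ points different from $v$. Suppose that exactly $k$ lines through $v$ meet $X$, and that the fullest of them contains $m$ points of $X$. Then*
$$F_v(X)\ge f(s,m)-\frac{(k-2)^2}4 .$$

*Proof.* Dualize, and take the line dual to $v$ as the line at infinity. Then $F_v(X)=b_2$, and we apply Theorem 2.1 together with $4d_1d_2=s^2-(d_2-d_1)^2$. ∎

For a vector $\mathbf c\in\mathbb R_{\ge0}^k$, write $|\mathbf c|=\sum_i c_i$ and $f(\mathbf c)=f(|\mathbf c|,\max_i c_i)$. This function is non-decreasing in each $c_i$. The next lemma will allow us to combine several sets lying on the same lines.

**Lemma 2.3.** *For $\mathbf c,\mathbf d\in\mathbb R_{\ge0}^k$ one has*
$$f(\mathbf c+\mathbf d)\le f(\mathbf c)+f(\mathbf d)+\sum_{i\ne j}c_id_j .$$

*Proof.* Put $a=|\mathbf c|$, $b=|\mathbf d|$ and $\epsilon(\mathbf c)=(2\max_i c_i-|\mathbf c|)_+$. Since $4f(\mathbf c)=|\mathbf c|^2-\epsilon(\mathbf c)^2$, we have to show that
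$$2ab-4\sum_i c_id_i+\epsilon(\mathbf c+\mathbf d)^2\ge\epsilon(\mathbf c)^2+\epsilon(\mathbf d)^2 .$$
We may assume that $u=\epsilon(\mathbf c)\ge\epsilon(\mathbf d)$. If $u=0$, then $\sum_i c_id_i\le ab/2$ and we are done.

Otherwise we may assume that $c_1=(a+u)/2$, and we write $d_1=(b+w)/2$. Then
$$\sum_i c_id_i\le c_1d_1+(a-c_1)(b-d_1)=\frac{ab+uw}2,\qquad \epsilon(\mathbf c+\mathbf d)\ge(u+w)_+ .$$
So it suffices to check that $(u+w)_+^2-2uw\ge u^2+\epsilon(\mathbf d)^2$. If $w\ge-u$, the left-hand side is $u^2+w^2$, and $\epsilon(\mathbf d)\le|w|$. If $w<-u$, the left-hand side is at least $2u^2$, and $\epsilon(\mathbf d)\le u$. ∎

*Proof of Proposition 1.3.* Let $v$ be the common point of the lines. We may assume that each of them meets $P\setminus\{v\}$. If $v\notin P$, Lemma 2.2 gives
$$F(P)=F_v(P)+n-k\ge\frac{n^2-k^2}4+n-1 .$$
If $v\in P$, it gives
$$F(P)=F_v(P\setminus\{v\})+n-1\ge\frac{(n-1)^2-k^2}4+n-1 .$$
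In both cases $F(P)+1\ge\bigl((n+1)^2-k^2\bigr)/4$, and we conclude by (3). ∎

*Proof of Corollary 1.4.* If a line contains more than $n/2$ points of $P$, take any point of $P$ off that line. Otherwise, the average number of spanned lines through a point is $I(P)/n$, and Theorem 1.2 or Proposition 1.3 applies. ∎

## 3. Some known facts on collinear triples

The first result is [RSZ, Theorem 6.1]. Its polynomial dependence on the degree comes from [RSZ, Theorem 1.2], as noted at the start of [RSZ, Section 6].

**Theorem 3.1** (Raz–Sharir–de Zeeuw). *Let $\Gamma_1,\Gamma_2,\Gamma_3$ be irreducible curves of degree at most $k$, not necessarily distinct, whose union has degree at least $4$. Let $S_i\subset\Gamma_i$ be sets of at most $n$ smooth points of the union. Then $S_1\times S_2\times S_3$ contains $O(k^{O(1)}n^{11/6})$ collinear triples of distinct points.*

The second is Elekes' theorem on rich lines in grids [El], in dual form.

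**Lemma 3.2.** *Let $K\ge2$. Let $A_1,A_2$ be sets of at most $n$ points on two distinct real lines, not containing the common point of the lines. Let $R$ be a set of at least $n/K$ points off these lines, each collinear with at least $n/K$ pairs in $A_1\times A_2$. Then some line contains $n/K^{O(1)}$ points of $R$.*

*Proof.* In the dual plane, the lines joining $A_1$ to $A_2$ form part of a grid $A\times A$ with $|A|=2n$. The points of $R$ become lines that are neither horizontal nor vertical.

By [PRRW, Theorem 2.3], if $N$ such lines each contain $\alpha |A|$ grid points, where $\alpha\gg |A|^{-1/2}$, then $\gg\alpha^{12}N^3/|A|^2$ of them are parallel or $\gg\alpha^6N^2/|A|$ of them are concurrent. This proves the lemma unless $K\gg \sqrt n$, in which case the statement is trivial. ∎

The third is the usual rearrangement inequality for sums.

**Lemma 3.3.** *Let $A,B,C\subset\mathbb R$ be finite. Let $A',B',C'\subset\mathbb Z$ be non-empty arithmetic progressions of difference $2$, symmetric about $0$, with $A'+B'+C'\subset2\mathbb Z$. Assume that $|A'|\ge|A|$, $|B'|\ge|B|$ and $|C'|\ge|C|$. Then $a+b+c=0$ has at least as many solutions in $A'\times B'\times C'$ as in $A\times B\times C$.*

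*Proof.* After enlarging $A,B,C$, we may assume that the sizes agree. Let $r(x)$ be the number of representations of $x$ as $a+b$ with $a\in A$ and $b\in B$. Pollard's theorem [Po], which passes to $\mathbb R$ by a Freiman isomorphism, gives
$$\sum_x(r(x)-t)_+\le(|A|-t)(|B|-t)$$
for every integer $0\le t\le\min(|A|,|B|)$. Hence there are at most $(|A|-t)(|B|-t)+t|C|$ solutions.

For the progressions, Pollard's inequality is an equality, and the representation function is symmetric and unimodal on its residue class modulo $2$. So the progressions attain this bound when $t$ is the minimum of their representation function on $C'$. ∎

We also use two standard tools of incidence geometry.

* **The Pach–Sharir bound** [PS]. Consider at most $N$ points and at most $N$ real curves of bounded degree. If two curves share at most two points, and two points lie on at most two curves, then there are $O(N^{4/3})$ incidences.
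* **Simplicial partitions** [Ma]. Let $R\subset\mathbb R^2$ be finite and let $2\le t\le|R|/2$. Then $R$ splits into at most $t$ classes of size between $|R|/t$ and $4|R|/t$. Each class lies in a relatively open simplex, and every line crosses $O(\sqrt t)$ of these simplices.

## 4. Proof of Theorem 1.1

Let $P$ be the set of the $31$ rotation axes of a regular icosahedron, viewed as points of $\mathbb P^2(\mathbb R)$. Its dual is the simplicial arrangement $A(31,1)$ of [Gr]. With $\varphi=(1+\sqrt5)/2$, the points are the cyclic permutations of the following vectors.

| kind | vectors | number |
|---|---|---|
| $V$ | $(0,1,\pm\varphi)$ | 6 |
| $T$ | $(1,\pm1,\pm1)$, $(0,\varphi,\pm\varphi^{-1})$ | 10 |
| $E$ | $(1,0,0)$, $(1,\pm\varphi^2,\pm\varphi)$ | 15 |

Consider the following four lines and their orbits under the rotation group, which has order $60$.

| line | points of $P$ on it | size of the orbit |
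|---|---|---|
| $x=0$ | $2V+2T+2E$ | 15 |
| $y+\varphi z=0$ | $5E$ | 6 |
| $x+y+z=0$ | $3E$ | 10 |
| $x=y$ | $2T+E$ | 30 |

The first three orbits consist of the polars of the points of kind $E$, $V$ and $T$. A rotation preserving the last line fixes its only point of kind $E$, and hence is diagonal. So the stabilizer of that line has order $2$.

These lines account for all $15$ pairs $VV$, all $60$ pairs $VT$, all $15+30$ pairs $TT$ and all $15+60+30$ pairs $EE$. Hence every other spanned line contains exactly two points. The number of such lines is
$$\binom{31}2-15\cdot15-6\cdot10-40\cdot3=60 .$$
Therefore
$$I(P)=15\cdot6+6\cdot5+40\cdot3+60\cdot2=360<\frac{2883}8=\frac38\cdot31^2 .$$
A projective transformation moves $P$ into $\mathbb R^2$. ∎

## 5. Proof of Theorem 1.2

We first treat sets lying on few lines. We then show that a point off the curve typically sees the points of the curve in distinct directions. In the last step we build up $P$ one point at a time.

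### 5.1. Sets on few lines

Let $\ell_1,\dots,\ell_k$ be distinct real lines. Let $X$ be a set of at most $n$ points, each lying on exactly one $\ell_i$. For $Y\subset X$, let $f(Y)$ be the value of $f$ at the vector $(|Y\cap\ell_i|)_i$.

**Proposition 5.1.** *One has $F(X)\ge f(X)-O(k^8n^{19/10})$.*

This is clear for $k\le2$, so assume that $k\ge3$. A *transversal* is a line spanned by $X$ and different from all the $\ell_i$. It contains at most $k$ points of $X$. A *triple* is a set of three points of $X$ on a transversal.

For distinct indices $i,j,l$, put
$$\tau(i;j,l)=\{\ell_i\cap\ell_j,\ \ell_i\cap\ell_l\}.$$
This set has one element if the three lines are concurrent, and two elements otherwise. A point $p\in X\cap\ell_i$ is *popular* for $\{j,l\}$ if it belongs to at least $n^{9/10}$ triples whose other two points lie on $\ell_j$ and $\ell_l$.

The following sum-product type lemma is proved by the method of [ENR].

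**Lemma 5.2.** *If $\tau(i;j,l)\ne\tau(i;j',l')$, then $O(n^{13/15})$ points of $X\cap\ell_i$ are popular for both $\{j,l\}$ and $\{j',l'\}$.*

*Proof.* Denote the two sets by $\tau$ and $\tau'$. Let $S$ be the set of points in question, which we may assume non-empty.

Let $H$ consist of the identity and of the real projective automorphisms of $\ell_i$ whose fixed set is exactly $\tau$. This is an abelian group, isomorphic to $\mathbb R$ or $\mathbb R^*$, and it acts simply transitively on the real points of $\ell_i\setminus\tau$. Define $H'$ in the same way from $\tau'$. Then $H\cap H'=\{1\}$.

For $a\in X\cap\ell_j$, let $\pi_a\colon\ell_i\to\ell_l$ be the projection from $a$. Fix one such point $a_0$, and put
$$A=\{\pi_{a_0}^{-1}\pi_a : a\in X\cap\ell_j\}\subset H,\qquad B=\pi_{a_0}^{-1}(X\cap\ell_l)\subset\ell_i\setminus\tau .$$
Every $p\in S$ satisfies $g(p)\in B$ for at least $n^{9/10}$ elements $g\in A$. Define $A'\subset H'$ and $B'$ likewise.

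The maps $g'g^{-1}$, with $g\in A$ and $g'\in A'$, are pairwise distinct. The graph of $g'g^{-1}$ contains the point $(g(p),g'(p))$. So these graphs have at least $|S|\,n^{9/5}$ incidences with $B\times B'$. Two of the graphs share at most two points.

Suppose that a graph passes through distinct points $(b_1,b_1')$ and $(b_2,b_2')$ of $B\times B'$. Let $h\in H$ and $h'\in H'$ be defined by $h(b_1)=b_2$ and $h'(b_1')=b_2'$. They are not both the identity, so $h\ne h'$. By commutativity, the point $q=g^{-1}(b_1)=g'^{-1}(b_1')$ satisfies $h(q)=h'(q)$. This leaves at most two choices for $q$, and $q$ determines $g$ and $g'$.

The Pach–Sharir bound now gives $|S|\,n^{9/5}=O(n^{8/3})$. ∎

*Proof of Proposition 5.1.* **Step 1: splitting $X$ into classes.** To each $p\in X\cap\ell_i$ we assign a *type* $\tau(p)=\tau(i;j,l)$. We choose $\{j,l\}$ so that $p$ is popular for it if this is possible, and arbitrarily otherwise.

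A triple on $\ell_i,\ell_j,\ell_l$ is *good* if its points have the types $\tau(i;j,l)$, $\tau(j;i,l)$ and $\tau(l;i,j)$ respectively. A triple that is not good contains either a point that is not popular for the other two lines, or a point as in Lemma 5.2. Each point lies in at most $kn$ triples. So the number of triples that are not good is
$$O\bigl(n\cdot k^2n^{9/10}+k^5n^{13/15}\cdot kn\bigr)=O(k^6n^{19/10}).$$
Call a transversal *good* if all triples on it are good. The number of pairs of points on the other transversals is $O(\mathcal E)$, where $\mathcal E=k^8n^{19/10}$.

For each intersection point $v$ of the lines, let $X_v$ be the set of points of type $\{v\}$. Let $X_0$ be the set of points whose type has two elements. These at most $k^2$ *classes* partition $X$, and every good triple lies in one class. Hence a good transversal that meets two classes contains only two points of $X$.

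A pair of points is *split* if its points lie on different lines $\ell_i$. For $Y\subset X$ put
$$G(Y)=\sum_{\{p,q\}\subset Y\text{ split}}\frac2{|pq\cap Y|}.$$
This is the contribution of the transversals to $F(Y)$. A split pair on a good transversal contributes $1$ to $G(X)$ if its points lie in different classes. If both lie in a class $Y$, the pair contributes equally to $G(X)$ and $G(Y)$. Therefore
$$F(X)\ge G(X)\ge\sum_{\text{classes }Y}G(Y)+\#\{\text{split pairs meeting two classes}\}-O(\mathcal E).\tag{5}$$

The class $X_v$ lies on lines $\ell_i$ through $v$. So Lemma 2.2 gives
$$G(X_v)=F_v(X_v)\ge f(X_v)-k^2.$$
By (5) and repeated use of Lemma 2.3, it remains to prove that
$$G(X_0)\ge f(X_0)-O(\mathcal E).\tag{6}$$

**Step 2: moving $X_0$ onto concurrent lines.** The types of a good triple in $X_0$ are $\{x,y\}$, $\{y,z\}$, $\{z,x\}$, where $x,y,z$ are the vertices of a triangle formed by three of the lines. Two of these types determine the third. So a good transversal contains at most three points of $X_0$. Let $N$ be the number of split pairs in $X_0$, and let $T$ be the number of good triples in $X_0$. Then
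$$G(X_0)\ge N-T-O(\mathcal E).\tag{7}$$

Choose an affine chart $\mathbb R^2$ containing $X$ and all the points $\ell_i\cap\ell_j$. For a point $p$ of type $\{x,y\}$, define $\rho_{xy}(p)\in\mathbb R^*$ by
$$p-x=\rho_{xy}(p)\,(p-y).$$
The sign of this number does not depend on the order of $x$ and $y$. We call it the sign of $p$. By Menelaus' theorem, points $p,q,r$ of types $\{x,y\},\{y,z\},\{z,x\}$ on the sides of a triangle are collinear exactly when
$$\rho_{xy}(p)\rho_{yz}(q)\rho_{zx}(r)=1.$$
Equivalently, an even number of the three signs are negative and the three numbers $\log|\rho|$ add up to $0$.

There are at most $k^3$ two-element types $\tau$. For each of them, choose non-empty symmetric progressions $Z_\tau^+\subset2\mathbb Z$ and $Z_\tau^-\subset2\mathbb Z+1$ of difference $2$. We take $|Z_\tau^\pm|$ to exceed the number of points of type $\tau$ and sign $\pm$ by $0$, $1$ or $2$. Choose also a generic real number $\xi_x$ for each intersection point $x$ of the lines. Define
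$$X'=\bigl\{[\,x-y:t+\xi_x-\xi_y\,]\ :\ \tau=\{x,y\},\ t\in Z_\tau^+\cup Z_\tau^-\bigr\}\subset\mathbb P^2(\mathbb R).$$
Here the vector $x-y\in\mathbb R^2$ supplies the first two coordinates. The order of $x$ and $y$ does not matter, because the progressions are symmetric. The listed points are distinct, because the $\xi_x$ are generic.

The set $X'$ lies on lines through $v_0=[0:0:1]$, one for the direction of each $\ell_i$, and these directions are distinct. The $i$-th line carries at least $|X_0\cap\ell_i|$ points, and $|X'|\le|X_0|+4k^3$. Lemma 2.2 therefore gives
$$F_{v_0}(X')\ge f(X_0)-k^2 .\tag{8}$$

For a triangle $x,y,z$ as above and parameters with $t_1+t_2+t_3=0$, the vectors
$$(x-y,\ t_1+\xi_x-\xi_y),\qquad(y-z,\ t_2+\xi_y-\xi_z),\qquad(z-x,\ t_3+\xi_z-\xi_x)$$
add up to zero. So they give three points of $X'$ on a line that misses $v_0$. Let $T'$ be the number of triples obtained in this way. For each triangle and each of the four admissible patterns of signs, apply Lemma 3.3 to the values of $\log|\rho|$. This gives $T'\ge T$.

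Two of these $T'$ triples share at most one point. Hence a line with $\mu\ge3$ points of $X'$ carries at most $\frac13\binom\mu2$ of them, while $\mu-1\le\frac23\binom\mu2$. Let $N'$ be the number of pairs in $X'$ not collinear with $v_0$. We obtain
$$F_{v_0}(X')\le N'-T'\le N-T+O(k^3n+k^6).$$
Together with (7) and (8), this proves (6). ∎

### 5.2. Points on many secants

The next result is a statement of Elekes–Szabó type in which the third set is not assumed to lie on a curve. Its proof composes correspondences, as in [ES], and restricts attention to nearby points, an idea used by Solymosi and Zahl [SZ].

**Proposition 5.3.** *Let $K\ge2$, and let $\Gamma_1,\Gamma_2$ be irreducible curves of degree at most $K$. They may coincide, but are not one and the same line. Let $A_i\subset\Gamma_i$ be sets of at most $n$ smooth points of $\Gamma_1\cup\Gamma_2$. Let $R$ be a set of points off $\Gamma_1\cup\Gamma_2$ with $n/K\le|R|\le n$. Assume that each $r\in R$ is collinear with at least $n/K$ pairs $(a,b)\in A_1\times A_2$ with $a\ne b$. Then some curve of degree $K^{O(1)}$ contains at least $n/K^{O(1)}$ points of $R$.*

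*Proof.* Let $C$ be a sufficiently large absolute constant. We may assume that $n\ge K^C$ and that no line contains $n/K^C$ points of $R$, since otherwise the conclusion holds. Both curves then have more than $K^2$ real points, so they are defined over $\mathbb R$.

All constructible sets below are defined in a bounded number of variables by polynomials of degree $K^{O(1)}$. By Bézout's theorem and effective elimination [He], their closures have degree $K^{O(1)}$.

**Step 1: nearby secants.** Let $t=K^{C_0}$, where the constant $C_0$ will be fixed in Step 2. Until then, the exponents $O(1)$ do not depend on $C_0$.

Work in an affine chart containing all our points. Take a simplicial partition of $R$ into at most $t$ classes $R_\Delta\subset\Delta$. No class is collinear, so the simplices $\Delta$ are open triangles, and each line meets $O(\sqrt t)$ of them. For $b\in A_2$ put
$$W(b,\Delta)=\{a\in A_1\setminus\{b\} : \text{the line }ab\text{ meets }\Delta\}.$$
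Then $\sum_{b,\Delta}|W(b,\Delta)|=O(n^2\sqrt t)$.

Cut $\Gamma_1(\mathbb R)$ into $K^{O(1)}$ arcs and points, and list $A_1$ in order along these arcs. The union of the lines through $b$ meeting $\Delta$ is bounded by at most two lines through $b$. Each of these meets $\Gamma_1$ in at most $K$ points. Hence $W(b,\Delta)$ is a disjoint union of $K^{O(1)}$ intervals of the list.

There are at least $n^2/K^2$ collinear triples $(a,b,r)\in A_1\times A_2\times R$ with $a\neq b$. At most $4Kn/t$ of them have a given $b$ and have $r$ in a given class.

Discard the triples for which $|W(b,\Delta)|>K^{C_1}n/\sqrt t$. There are $O(nt/K^{C_1})$ such pairs $(b,\Delta)$. So for a suitable absolute constant $C_1$, at least $n^2/(2K^2)$ triples remain.

Sort the remaining triples into $K^{O(1)}nt$ boxes, according to $b$, the class of $r$, and the interval containing $a$. By the Cauchy–Schwarz inequality, there are at least $n^3/(K^{O(1)}t)$ pairs of triples $(a,b,r)$, $(a',b,r')$ in a common box. The points $a,a',b$ are collinear for at most $2K^3n^2$ of these pairs. Since $n\geq K^C$, we may discard those too.

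All the pairs $(a,a')$ that occur belong to the set $\Pi$ of pairs at distance at most $K^{C_1}n/\sqrt t$ in the list. We have
$$|\Pi|\le K^{O(1)}n^2/\sqrt t .$$

**Step 2: many compositions coincide.** For complex points $r,r'\notin\Gamma_1\cup\Gamma_2$, put
$$Z_{r,r'}=\{(a,a',b)\in\Gamma_1\times\Gamma_1\times\Gamma_2 : a,a',b\text{ not collinear},\ r\in ab,\ r'\in a'b\}.$$
On this set, each coordinate determines the other two up to at most $K^2$ choices, and $(a,a')$ determines $b$. Let $\gamma_{r,r'}$ be the closure of its image in $\Gamma_1\times\Gamma_1$. It has dimension at most $1$ and degree $K^{O(1)}$.

At most $4n^2/t$ pairs $(r,r')$ lie in a common class, and each occurs at most $K^2n$ times in Step 1. So there is a number $\beta=K^{-O(1)}$ with the following property. For at least $n^2/(K^{O(1)}t)$ pairs $(r,r')$, some irreducible curve $\kappa\subset\gamma_{r,r'}$ contains at least $\beta n$ points of $\Pi$. We may take $\beta n$ to be an integer.

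Let $J$ be the number of distinct curves $\kappa$ so obtained. Any two of them share at most $M=K^{O(1)}$ points. Select $\beta n$ points of $\Pi$ on each. The Cauchy–Schwarz inequality gives
$$(J\beta n)^2\le|\Pi|\,(J\beta n+J^2M).$$
Now fix $C_0$ so large that $|\Pi|M\le(\beta n)^2/2$. Then $J\le2|\Pi|/(\beta n)\le K^{O(1)}n$. Hence a single curve $\kappa$ occurs for at least $n/K^{O(1)}$ pairs $(r,r')$. Both projections $\kappa\to\Gamma_1$ have finite fibres.

Let $V$ be the constructible set of all complex pairs $(r,r')$ such that $Z_{r,r'}$ has infinitely many points with $(a,a')\in\kappa$. We claim that each $r$ occurs in at most $K^{O(1)}$ pairs of $V$.

Indeed, fix $r$. The non-collinear triples $(a,a',b)$ with $(a,a')\in\kappa$, $b\in\Gamma_2$ and $r\in ab$ form a set of dimension at most $1$ with $K^{O(1)}$ components. Along a one-dimensional component, both $a'$ and $b$ vary. The line $a'b$ varies as well, since $\Gamma_1$ and $\Gamma_2$ are not the same line. So these lines have at most one common point $r'$, which proves the claim.

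The projection $V_1$ of $V$ to the first factor therefore contains $n/K^{O(1)}$ points of $R$. If $V_1$ is not Zariski dense, it lies on a curve of degree $K^{O(1)}$, and we are done.

**Step 3: the dense case.** Suppose that $V_1$ is dense. We show that $\Gamma_2$ is a line.

Consider the tuples $(r,r',a,a',b)$ with $(r,r')\in V$, $(a,a',b)\in Z_{r,r'}$ and $(a,a')\in\kappa$. They form a set of dimension $3$. This set maps with finite fibres to the irreducible threefold
$$\{(a,b,r) : a\in\Gamma_1,\ b\in\Gamma_2,\ a\ne b,\ r\in ab\}.$$
Near a general point of a three-dimensional component, this map is a local isomorphism. There we have $a'=\phi(a)$ and $r'=\psi(r)$, where $\phi$ and $\psi$ are holomorphic and $\phi$ is locally invertible.

Near this point the lines $ab$ fill an open subset of the dual plane, with $(a,b)$ as local coordinates. The same holds for the lines $\phi(a)b$. Thus
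$$\lambda\colon ab\mapsto\phi(a)b$$
is a local biholomorphism of the dual plane. For an open set of points $r$, it sends lines through $r$ to lines through $\psi(r)$. In other words, it maps an open family of lines of the dual plane into lines.

At a given point, the condition that the image of the line of slope $u$ has zero curvature is polynomial in $u$. It holds for an open set of slopes, and hence for all of them. So $\lambda$ maps all lines into lines. By the local form of the fundamental theorem of projective geometry, $\lambda$ is induced by some $g\in\mathrm{PGL}_3(\mathbb C)$.

Since $\lambda$ sends lines through $b$ to lines through $b$, the map $g$ fixes $\Gamma_2$ pointwise. Moreover $g\ne1$, because $a,a',b$ are not collinear. Hence $\Gamma_2$ is a line.

Now repeat the whole argument with the two curves exchanged. Either we reach the desired conclusion, or $\Gamma_1$ is a line too. In the latter case Lemma 3.2 applies. ∎

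For a point $p\notin S$, let $d(p,S)$ be the number of lines through $p$ that meet $S$.

**Corollary 5.4.** *Let $\Gamma$ be a curve of degree $e$, and let $Q$ be a set of at most $n$ smooth points of $\Gamma$. Let $P$ be a set of at most $n$ points, and let $K\ge2$. Then there is a curve $\Gamma'\supset\Gamma$ of degree $(eK)^{O(1)}$ such that*
$$d(p,Q)\ge|Q|-n/K$$
*for all but at most $n/K$ points $p\in P\setminus\Gamma'$.*

*Proof.* Put $K'=e^2K$. A point $p\notin\Gamma$ that violates the inequality is collinear with more than $n/K$ pairs of points of $Q$. At least $n/K'$ of these pairs come from a single pair of components of $\Gamma$. These two components are not the same line, since $p\notin\Gamma$.

For each of the at most $e^2$ pairs of components, consider the points $p\in P$ assigned to it. As long as at least $n/K'$ of them remain, apply Proposition 5.3 with the parameter $K'$, and remove the points on the resulting curve. The process stops after $K'^{O(1)}$ steps. Let $\Gamma'$ be the union of $\Gamma$ and all the curves obtained. At most $e^2n/K'=n/K$ violating points lie off $\Gamma'$. ∎

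### 5.3. End of the proof

We use the identity
$$F(S\cup\{p\})=F(S)+d(p,S),\qquad p\notin S.\tag{9}$$
In particular, $F$ does not increase when points are deleted.

Let $\Gamma$ be a curve of degree $e$ containing at least $n/2$ points of $P$. Let $Q$ be the set of those that are smooth points of $\Gamma$, so that $|Q|\ge n/2-e^2$. Let $K\ge2$, and let $\Gamma'$ be the curve given by Corollary 5.4. Its degree is at most $k=(eK)^{O(1)}$.

Delete from $P$ the singular points of $\Gamma'$, the points on non-real line components of $\Gamma'$, and the exceptional points of Corollary 5.4. This removes at most $k^2+n/K$ points. Write the remaining set as
$$P'=X\sqcup Y\sqcup R,$$
where $X$ lies on the line components of $\Gamma'$, the set $Y$ lies on the other components, and $R$ lies off $\Gamma'$.

Let $m$ be the largest number of points of $X$ on a line component, with $m=0$ if $X$ is empty. Then $m\le n/2$, and Proposition 5.1 gives
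$$F(X)\ge f(|X|,m)-O(k^8n^{19/10}).$$
We add to $X$ the points of $Y$ and then the points of $R$, one at a time. Suppose that $p$ is added to the current set $S$, and let $s=|S|$. By (4),
$$f(s+1,m)-f(s,m)\le\max\Bigl(\frac{s+1}2,m\Bigr)\le\frac n2 .\tag{10}$$
We compare this increment with $d(p,S)$.

**The points of $Y$.** A point $p\in Y$ lies on no line component, so $d(p,S)\ge m$. Let $w(p)$ be the number of points $q\in X\cup Y$, $q\ne p$, such that the line $pq$ contains at least four points of $X\cup Y$. Then $d(p,S)\ge(s-w(p))/2$. By (10),
$$d(p,S)\ge f(s+1,m)-f(s,m)-\frac{w(p)+1}2 .$$

To bound $\sum_p w(p)$, consider a line through $p\in Y$ with at least four points of $X\cup Y$. It is not a component of $\Gamma'$, so it has at most $k$ such points. By Bézout's theorem, the components containing these points have total degree at least $4$. The component through $p$ has degree at least $2$. So it suffices to add at most two of the other components to reach degree at least $4$.

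The line therefore contains a triple counted by Theorem 3.1 for some three components of $\Gamma'$. Summing over these choices, we get
$$\sum_{p\in Y}w(p)=O(k^{O(1)}n^{11/6}).$$

**The points of $R$.** At this stage $S$ contains all but at most $k^2$ points of $Q$. By Corollary 5.4 and (10),
$$d(p,S)\ge\frac n2-\frac nK-2k^2\ge f(s+1,m)-f(s,m)-\frac nK-2k^2 .$$

We now add up these estimates using (9). By (10), we also have
$$f(|P'|,m)\ge f(n,m)-\frac n2\Bigl(k^2+\frac nK\Bigr),$$
and $f(n,m)=n^2/4$. Hence there is an absolute constant $C$ such that
$$F(P)\ge F(P')\ge\frac{n^2}4-\frac{2n^2}K-(eK)^Cn^{19/10}.$$

Take $c=1/(20C+10)$ and $K=n^c$. We may assume that $K\ge2$, since the theorem is trivial for bounded $n$. If $e\le n^c$, we obtain $F(P)\ge n^2/4-3n^{2-c}$. The bounds for $I(P)$ and $L(P)$ follow from (3). ∎

**Remark 5.5.** Lemma 2.2 holds over $\mathbb C$, but Proposition 5.1 does not. The obstruction appears in Step 2 of its proof. The group $\mathbb R^*$ has only two torsion elements, which we could imitate by parity. The large finite subgroups of $\mathbb C^*$ give the Fermat configurations, for which $F(P)=\frac29n^2+O(n)$.

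Suppose that a sequence of sets, with $n\to\infty$ and at most $n/2$ collinear points, violates (2) by a fixed multiple of $n^2$. By our results, every point of the plane must see these sets in $\Omega(n)$ directions, and no curve of degree $n^c$ can contain half of their points. We have not been able to rule out such sequences.

**Question 5.6.** Does $F(P)\ge(\frac14-o(1))n^2$ hold for all real sets with at most $n/2$ collinear points? Does (2) hold for all sufficiently large $n$?

## References

[Ab] T. Abe, *Exponents of 2-multiarrangements and freeness of 3-arrangements*, arXiv:1005.5276.

[CT] *Collinear triples, cubic curves, and long lines*, preprint, arXiv:2612.21250.

[dZ] F. de Zeeuw, *Spanned lines and Langer's inequality*, arXiv:1802.08015.

[El] G. Elekes, *On linear combinatorics I*, Combinatorica 17 (1997).

[ENR] G. Elekes, M. B. Nathanson, I. Z. Ruzsa, *Convexity and sumsets*, J. Number Theory 83 (2000).

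[ES] G. Elekes, E. Szabó, *On triple lines and cubic curves: the orchard problem revisited*, arXiv:1302.5777.

[Gr] B. Grünbaum, *A catalogue of simplicial arrangements in the real projective plane*, Ars Math. Contemp. 2 (2009).

[Ha] Z. Han, *A note on the weak Dirac conjecture*, Electron. J. Combin. 24 (2017).

[He] J. Heintz, *Definability and fast quantifier elimination in algebraically closed fields*, Theoret. Comput. Sci. 24 (1983).

[KL] M. E. Kroeker, B. Lund, *Ordinary lines, point degrees, and matroid density*, arXiv:2610.21415.

[La] A. Langer, *Logarithmic orbifold Euler numbers of surfaces with applications*, Proc. London Math. Soc. 86 (2003).

[Ma] J. Matoušek, *Efficient partition trees*, Discrete Comput. Geom. 8 (1992).

[Me] E. Melchior, *Über Vielseite der projektiven Ebene*, Deutsche Math. 5 (1941).

[Po] J. M. Pollard, *A generalisation of the theorem of Cauchy and Davenport*, J. London Math. Soc. 8 (1974).

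[PRRW] G. Petridis, O. Roche-Newton, M. Rudnev, A. Warren, *An energy bound in the affine group*, arXiv:1911.03401.

[PS] J. Pach, M. Sharir, *On the number of incidences between points and curves*, Combin. Probab. Comput. 7 (1998).

[RSZ] O. E. Raz, M. Sharir, F. de Zeeuw, *Polynomials vanishing on Cartesian products: the Elekes–Szabó theorem revisited*, Duke Math. J. 165 (2016).

[SZ] J. Solymosi, J. Zahl, *Improved Elekes–Szabó type estimates using proximity*, J. Combin. Theory Ser. A 201 (2024).

[WY] M. Wakefield, S. Yuzvinsky, *Derivations of an effective divisor on the complex projective line*, Trans. Amer. Math. Soc. 359 (2007).

[Yo] M. Yoshinaga, *On the freeness of 3-arrangements*, Bull. London Math. Soc. 37 (2005).
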